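\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\Qbar{\overline{\mathbb{Q}}}
\def\cP{\mathcal{P}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\disc}{disc}

\begin{document}
\title{Real and imaginary quadratic fields with a class group of $3$-rank at least $7$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We show that, for some $\eta>0$, there are $\gg X^\eta$ imaginary and $\gg X^\eta$ real quadratic fields of absolute discriminant less than $X$ whose class group has $3$-rank at least $7$. Levin, Yan, and Wiljanen had obtained rank $5$ in the imaginary case and rank $4$ in the real case. For $3$-rank at least $5$ we find $\gg X^{1/6}/(\log X)^2$ fields of each signature. The proofs use a pencil of cubic polynomials, built from a parametrization of Mestre, to place ten points on a curve of $j$-invariant $0$. We also obtain hyperelliptic Jacobians over $\Q$ with a rational subgroup $(\Z/3\Z)^7$, and with a rational subgroup $(\Z/3\Z)^5$ in genus $5$.
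\end{abstract}
\thanks{2020 {\it Mathematics Subject Classification}: Primary 11R29; Secondary 11G05, 11G30, 14H40}
\maketitle

\section{Introduction}

This paper concerns infinite families of quadratic fields whose ideal class groups have large $3$-rank. We prove:

\begin{theorem}
\label{mtheorem}
There is a constant $\eta>0$ such that $\gg X^\eta$ imaginary quadratic fields $k$, and also $\gg X^\eta$ real quadratic fields $k$, satisfy $|\Disc(k)|<X$ and
\begin{align*}
\rk_3\Cl(k)\geq 7.
\end{align*}
\end{theorem}

Craig \cite{Craig} constructed infinitely many imaginary quadratic fields of $3$-rank at least $4$ in 1977, and Diaz y Diaz \cite{Diaz} treated the real case. Levin, Yan, and Wiljanen \cite{LYW} found $\gg X^{1/30}/\log X$ imaginary fields of $3$-rank at least $5$, and as many real fields of $3$-rank at least $4$. Kulkarni and Levin \cite{KL} raised both counts to $\gg X^{1/15}/(\log X)^2$. We know of no published infinite family of larger $3$-rank. Among individual fields, the record is an imaginary field of $3$-rank $8$ found by Elkies \cite{Elkies}; by reflection it gives a real field of $3$-rank at least $7$.

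We have not computed the exponent $\eta$. The first stage of the construction gives an explicit exponent for rank $5$.

\begin{theorem}
\label{mtheorem5}
There are $\gg X^{1/6}/(\log X)^2$ imaginary quadratic fields $k$, and as many real quadratic fields $k$, with $|\Disc(k)|<X$ and $\rk_3\Cl(k)\geq 5$.
\end{theorem}

The Cohen--Lenstra heuristics \cite{CL} predict that the $3$-rank is unbounded. We do not prove this.

The general strategy is that of \cite{LYW}, which goes back to Gillibert and Levin \cite{GL}. Points on a curve of $j$-invariant $0$ over a rational function field give $3$-torsion in a hyperelliptic Jacobian, and this torsion specializes to class groups. As in Mestre's work \cite{Mestre}, our curves have the form $Y^3=r(X)$ with $r$ cubic. What is new is the supply of points. We start from an identity
\begin{align}
\label{identity}
A(X)+X^3B(X)=G(X)^3,
\end{align}
where $G$ is quadratic and $A$ and $B$ are cubics that split completely. The curve
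\begin{align}
\label{curve}
Y^3=A(X)+t^3B(X)
\end{align}
then has seven points over $\Q(t)$, at the six roots of $AB$ and at $X=t$. They yield five independent classes, although the discriminant has degree only $12$ in $t$. This leads to Theorem \ref{mtheorem5}. The Diophantine conditions behind \eqref{identity} turn out to be ones that Mestre solved for a different curve, and we use his solution, which depends on a parameter $s$.

Next we choose a third split member $A+\tau B$ of the pencil, in such a way that its three roots give points on \eqref{curve} over one and the same cubic cover $E_\tau$ of the $t$-line. This adds two classes. The suitable values of $\tau$ come from an elliptic curve of positive rank. The curve $E_\tau$ has genus one, and \eqref{identity} provides it with rational points. Both choices can be made over $\Q(s)$, and this accounts for the power of $X$ in Theorem \ref{mtheorem}. A fourth split member would replace $E_\tau$ by a curve of genus $10$, so the process stops here.

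Section \ref{scrit} gives a criterion for passing from points on $Y^3=r(X)$ to class groups. It produces unramified cubic extensions rather than ideal classes, so no rank is lost to units in the real case. Sections \ref{spencil} and \ref{sthird} contain the construction, and Sections \ref{sprimes} and \ref{splaces} verify the local hypotheses of the criterion. The consequences for Jacobians are in Section \ref{shyp}, and the last section completes the proofs of the two theorems.

\section{Hilbert's Irreducibility Theorem, points on cubic curves, and ideal class groups}
\label{scrit}

A \emph{place} of $\Q$ will mean a prime, and a place of $\Q(s)$ will mean a closed point of $\mathbb{P}^1_\Q$. We write $\ord_\nu$ for the normalized valuation at $\nu$ and use a bar for reduction. An element of negative valuation reduces to $\infty$. The reduction of a cubic polynomial is regarded as a binary cubic form, with zeros in $\mathbb{P}^1$. We let $\omega$ be a primitive cube root of unity.

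We will count fields by means of \cite[Th.~1.2]{KL}, in the following form.

\begin{theorem}[Kulkarni--Levin]
\label{HIT}
Let $\delta\in\Q(s)$ be a nonsquare in $\Qbar(s)$. Let $\mho\subset\Q$ be a thin set, $S$ a finite set of absolute values of $\Q$, $s_1\in\Q$, and $\epsilon>0$. As $s$ runs over the elements of $\Q\smallsetminus\mho$ of height at most $H$ with $|s-s_1|_v<\epsilon$ for all $v\in S$, there are $\gg H^2/(\log H)^2$ distinct quadratic fields $\Q(\sqrt{\delta(s)})$.
\end{theorem}

Let $F$ be a field of characteristic $0$. A \emph{configuration} over $F$ consists of a separable cubic $r\in F[X]$ and points $P_i=(x_i,Y_i)\in F^2$, $i=1,\ldots,n$, on the curve $Y^3=r(X)$. Repetitions are allowed. Put
\begin{align*}
\delta=-\disc(r)/27,\qquad D=\disc(r)/4,\qquad K=F(\sqrt D).
\end{align*}
By the classical formulas for ternary cubics (see \cite{AKM}), the Jacobian of this curve is
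\begin{align*}
J:y^2=x^3+D.
\end{align*}
Let $\Lambda\subset J(F)$ be the group generated by the differences $P_i-P_j$. To a nonzero point $P=(x,y)\in J(F)$ we attach the polynomial
\begin{align*}
f_P(Z)=Z^3-3xZ-2y,\qquad \disc(f_P)=3^6\delta.
\end{align*}
Suppose that $D$ is not a square in $F$. Descent by $3$-isogeny \cite{CP} gives a homomorphism
\begin{align*}
\psi:J(F)\to K^*/K^{*3},\qquad (x,y)\mapsto y+\sqrt D.
\end{align*}
The \emph{rank} of the configuration is the dimension of $\psi(\Lambda)$ over $\Z/3\Z$.

\begin{lemma}
\label{descent}
Suppose that $D$ is not a square in $F$.
\begin{enumerate}
\item[(a)] For $P\neq 0$, we have $\psi(P)=1$ if and only if $f_P$ has a root in $F$.
\item[(b)] Let $\Omega\supset F$ be a field containing the roots $\theta_1,\theta_2,\theta_3$ of $r$, and put
\begin{align*}
\xi(X)=\frac{X-\theta_1}{X-\theta_2}.
\end{align*}
If no $Y_i$ vanishes and $\rho+1$ of the elements $\xi(x_i)$ are independent in $\Omega^*/\Omega^{*3}$, then the rank is at least $\rho$.
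\end{enumerate}
\end{lemma}

\begin{proof}
We have $x\neq0$, and the roots of $f_P$ are the elements $\zeta+x/\zeta$ with $\zeta^3=y+\sqrt D$. If some $\zeta$ lies in $K$, then the cubic $f_P$ has a root in $K$, and hence one in $F$. Conversely, if $f_P$ has a root in $F$, then some $\zeta$ has degree at most $2$ over $K$, so $y+\sqrt D$ is a cube in $K$. This proves (a).

The divisor of $\xi$ is three times $(\theta_1,0)-(\theta_2,0)$. The class of the latter is nonzero and is fixed by $Y\mapsto\omega Y$, so it is one of the points $(0,\pm\sqrt D)$ of $J$. The descent map attached to a $3$-torsion class may be computed by evaluating, on divisors of degree $0$, any function whose divisor is three times a representative of that class \cite{Schaefer}. Thus $\psi(P_i-P_j)$ has image $(\xi(x_i)/\xi(x_j))^{\pm1}$ in $\Omega^*/\Omega^{*3}$, with a fixed sign. This proves (b).
\end{proof}

Now let $F$ be $\Q$ or a rational function field in one variable over $\Q$. We call a configuration \emph{good} at a place $\nu$ if at least one of the following holds.
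\begin{enumerate}
\item[(G1)] The residue characteristic is not $3$, and $3\mid\ord_\nu\delta$.
\item[(G2)] We have $\nu=3$ and $\delta=3^{6j}\epsilon$, where $j\in\Z$ and $\epsilon\equiv\pm4\pmod 9$.
\item[(G3)] The residue characteristic is not $2$ or $3$. After multiplication by a cube in $F^*$, the cubic $r$ is integral at $\nu$, the form $\bar r$ is nonzero and has no triple zero, and no $\bar x_i$ is a double zero of $\bar r$.
\end{enumerate}
Condition (G1) is modeled on the local hypothesis of \cite{LYW}. For $F=\Q$, being good at $p$ is a $p$-adically open condition on $r$ and the $x_i$.

\begin{lemma}
\label{local}
If a configuration is good at $\nu$ and $0\neq P\in\Lambda$, then $f_P$ has a root in an unramified extension of the completion $F_\nu$.
\end{lemma}

\begin{proof}
Rescaling $Z$ replaces $f_P$ by a polynomial $f=Z^3+aZ+b$ whose discriminant $-4a^3-27b^2$ is $\delta$ times a sixth power. By Hensel's lemma, a monic integral cubic has an unramified root unless its reduction has a triple zero.

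Assume (G1), and suppose that $f$ is irreducible over the maximal unramified extension. Scale so that $a$ and $b$ are integral, with $\ord_\nu a<2$ or $\ord_\nu b<3$. Since $\bar f$ has a triple zero, $\bar a=\bar b=0$. The Newton polygon has a single slope, so $\ord_\nu b\in\{1,2\}$ and $3\ord_\nu a>2\ord_\nu b$. The discriminant therefore has valuation $2$ or $4$, contrary to (G1).

Assume (G2), and scale so that $-4a^3-27b^2=\epsilon$. Suppose first that $a$ is integral. Then $\ord_3b\geq-1$, and equality would give $\epsilon\equiv-4a^3-3\not\equiv\pm4\pmod 9$. So $f$ is integral with unit discriminant, and we are done. If $a$ is not integral, the substitution $Z=3b/(a(1+3z))$ turns $f=0$ into
\begin{align*}
z(z+1)^2=\epsilon/(3a)^3.
\end{align*}
This cubic is integral. Its reduction has no triple zero, because the coefficient of $z^2$ is prime to $3$.

Assume (G3). The plane cubic $Y^3=\bar r$ is geometrically integral, and every $P_i$ reduces to a smooth point. With origin $P_1$, the model $Y^3=r$ is therefore isomorphic over the valuation ring to a Weierstrass model \cite[\S1]{Deligne}. Since $6$ is a unit, we may take this model to be $y^2=x^3+D'$. It differs from $J$ by a scaling of $x$ and $y$, which only rescales $f_P$. Points with smooth reduction form a group, so $P$ has smooth reduction. Hence either $x$ and $y$ are integral and do not both reduce to $0$, or $(\ord_\nu x,\ord_\nu y)=(-2j,-3j)$ for some $j>0$. In the second case we rescale to make both units. In either case $\bar f_P$ has no triple zero.
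\end{proof}

\begin{theorem}
\label{crit}
Consider a configuration over $\Q(s)$ with the following properties.
\begin{enumerate}
\item The function $\delta(s)$ takes both signs on $\R$, and the rank is at least $\rho$.
\item The configuration is good at every place of $\Q(s)$.
\item At some $s_0\in\Q$ it specializes to a configuration over $\Q$ that is good at every prime.
\end{enumerate}
Let $g$ be the genus of the curve $y^2=\delta(s)$. Then there are $\gg X^{1/(g+1)}/(\log X)^2$ imaginary quadratic fields $k$, and as many real ones, with $|\Disc(k)|<X$ and $\rk_3\Cl(k)\geq\rho$.
\end{theorem}

\begin{proof}
We may discard finitely many values of $s$ whenever necessary. We first show that there is a finite set $S_0$ of primes such that every specialization is good at every $p\notin S_0$.

At each of the finitely many places $\nu$ with $3\nmid\ord_\nu\delta$, condition (G3) holds. This fact is expressed by the signs of the valuations of finitely many functions: the coefficients of the scaled form $r$ and of its Hessian, the $x_i$, and the partial derivatives of the form at $(x_i,1)$ or $(1,1/x_i)$. List the nonzero functions arising in this way, together with $\delta$. Let $\pi_\nu$ be a primitive integral binary form defining $\nu$. For coprime integers $a,b$, each listed function $h$ satisfies
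\begin{align*}
h(a/b)=c_h\prod_\nu\pi_\nu(a,b)^{\ord_\nu h}
\end{align*}
for a constant $c_h\in\Q^*$. Let $S_0$ consist of $2$, $3$, and the primes occurring in the $c_h$ or in the pairwise resultants of the forms that appear. A prime $p\notin S_0$ divides at most one of the corresponding values $\pi_\nu(a,b)$. If $3\nmid\ord_p\delta(a/b)$, then $p\mid\pi_\nu(a,b)$ for some $\nu$ with $3\nmid\ord_\nu\delta$. In that case $\ord_ph(a/b)$ has the same sign as $\ord_\nu h$ for every listed $h$, so (G3) holds at $p$.

By openness and (3), the specialization at $s$ is now good at all primes whenever $s$ is close enough to $s_0$ at the primes in $S_0$.

Choose points $P\in\Lambda$ representing the nontrivial elements of $\psi(\Lambda)$. By Lemma \ref{descent}(a), the polynomials $f_P$ are irreducible over $\Q(s)$. For $s\in\Q$ outside a thin set they remain irreducible, and neither $\delta(s)$ nor $D(s)$ is a square. The specialization then has rank at least $\rho$.

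Take $s$ with all these properties, and let $k=\Q(\sqrt{\delta(s)})$. The splitting field $M$ of each specialized $f_P$ is an $S_3$-extension of $\Q$ containing $k$. By Lemma \ref{local}, every inertia group fixes a root of $f_P$, so the cyclic cubic extension $M/k$ is unramified. Moreover,
\begin{align*}
M(\omega)=K\bigl(\omega,\sqrt[3]{\psi(P)}\bigr),
\end{align*}
and $K^*/K^{*3}$ injects into $K(\omega)^*/K(\omega)^{*3}$. Distinct subgroups of order $3$ therefore give distinct fields $M$. Thus $k$ has at least $(3^\rho-1)/2$ unramified cyclic cubic extensions, and class field theory gives $\rk_3\Cl(k)\geq\rho$.

Finally, weak approximation provides $s_1\in\Q$ that is close to $s_0$ at the primes in $S_0$ and for which $\delta(s_1)$ has a prescribed sign. If $s$ has height at most $H$, then $|\Disc(k)|\ll H^{2g+2}$. Theorem \ref{HIT} completes the proof.
\end{proof}

\section{A pencil of cubics and a curve with seven points}
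\label{spencil}

Let $w=s^3$, and put
\begin{gather*}
\alpha=w(w^2+7),\quad \beta=w^2-1,\quad \alpha'=w(w^2-5),\quad \beta'=3w^2+1,\\
u=6s\beta,\qquad v=-\alpha^2-3\beta^2=-\alpha'^2-3\beta'^2,\\
(U_1,U_2,U_3)=(-\alpha-3\beta,\,-\alpha+3\beta,\,2\alpha),\qquad \mu=U_1U_2U_3,\\
(V_1,V_2,V_3)=(\alpha'-3\beta',\,\alpha'+3\beta',\,-2\alpha'),\qquad \mu'=V_1V_2V_3.
\end{gather*}
Up to translation and scaling, these are the two triples in Mestre's construction \cite{Mestre}, as recalled in \cite[\S5]{LYW}. The $U_j$ are the roots of $Z^3+3vZ-\mu$, the $V_j$ are the roots of $Z^3+3vZ-\mu'$, and
\begin{align*}
\mu+\mu'=216w(w^2-1)^3=u^3.
\end{align*}
Define
\begin{align*}
G(X)&=X^2+uX+v,\\
A(X)&=\prod_{j}\bigl(v+(u-V_j)X\bigr)=(3uv+\mu)X^3+3v(u^2+v)X^2+3uv^2X+v^3,\\
B(X)&=\prod_{j}(X+u-U_j)=X^3+3uX^2+3(u^2+v)X+3uv+\mu'.
\end{align*}
Expanding $G^3$ gives the identity \eqref{identity}. The roots of $A$ and $B$ are, respectively,
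\begin{align*}
a_j=v/(V_j-u)\qquad\text{and}\qquad b_j=U_j-u.
\end{align*}
For $r=A+t^3B$ it follows that
\begin{align*}
r(a_j)=\bigl(tG(a_j)/a_j\bigr)^3,\qquad r(b_j)=G(b_j)^3,\qquad r(t)=G(t)^3.
\end{align*}
We denote this configuration of seven points by $\cP(t)$.

Let $\Delta(T)=-\disc(A+TB)/27=\sum\Delta_iT^i$, so that $\cP(t)$ has $\delta=\Delta(t^3)$. Direct expansion gives
\begin{align*}
\Delta_4&=\mu^2+4v^3=-108\beta^2(\alpha^2-\beta^2)^2,\\
\Delta_3&=(2\mu+3u^3)(\mu^2+4v^3)-u^3\mu^2,\\
\Delta_2&=\mu^2\mu'^2+(12\mu^2+22\mu\mu'+12\mu'^2)v^3-8v^6,\\
\Delta_1&=v^3\bigl((2\mu'+3u^3)(\mu'^2+4v^3)-u^3\mu'^2\bigr),\\
\Delta_0&=v^6(\mu'^2+4v^3).
\end{align*}
Equivalently,
\begin{align}
\label{Deltaform}
\Delta(T)=\disc_Z\bigl((Z-T)(Z^2+\mu Z-v^3)-u^3Z^2\bigr).
\end{align}

From now on $F$ is either $\Q(s)$ or $\Q$, and \emph{when $F=\Q$ we always take $s=2$}. In that case
\begin{gather*}
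u=756,\qquad v=-334531,\\
(a_1,a_2,a_3)=\left(-\tfrac{v}{863},\tfrac{v}{295},-\tfrac{v}{1700}\right),\qquad (b_1,b_2,b_3)=(-1513,-1135,380),
\end{gather*}
and the three values $G(b_j)$ are
\begin{align}
\label{Gb}
2\cdot3^4\cdot5\cdot7\cdot11\cdot13,\qquad 2\cdot3^3\cdot7\cdot11\cdot23,\qquad 3\cdot13\cdot47\cdot53.
\end{align}

\begin{lemma}
\label{nondeg}
The polynomials $A$ and $B$ are coprime separable cubics, $\Delta$ is a separable quartic with $\Delta(0)\neq0$, and $G(X)$ is coprime to $\Delta(X^3)$. For $F=\Q$, the polynomial $\Delta$ takes both signs on $\R$.
\end{lemma}

\begin{proof}
It is enough to treat $F=\Q$. The assertions about $A$, $B$, and $\Delta(0)$ are visible from the roots. Modulo $17$,
\begin{align*}
\Delta\equiv11T^4+T^3+15T^2+11T+5,\qquad G\equiv(X+2)(X+6).
\end{align*}
This quartic is separable, and its values at $(-2)^3$ and $(-6)^3$ are $14$ and $6$. Finally, $A$ has no root between the consecutive roots $b_1$ and $b_2$ of $B$. So $A/B$ has a real critical point there, and $\Delta$ has a real root, which is simple.
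\end{proof}

\section{Three further points}
\label{sthird}

We call $\tau\in F^*$ \emph{admissible} if $A+\tau B$ has three distinct roots $c_1,c_2,c_3\in F$ and there are $e_j\in F^*$ with
\begin{align*}
B(c_j)/B(c_1)=A(c_j)/A(c_1)=e_j^3,\qquad j=1,2,3.
\end{align*}
For such $\tau$, consider the smooth plane cubic
\begin{align}
\label{Etau}
E_\tau:\ Y^3=A(c_1)+t^3B(c_1)=A(c_1)(1-t^3/\tau).
\end{align}
If $R=(t,Y)$ lies on $E_\tau$, then the three points $(c_j,e_jY)$ lie on the curve \eqref{curve}. Adding them to $\cP(t)$ gives a configuration $\cP(\tau,R)$ of ten points, defined for all but finitely many $R$. By \eqref{identity}, the curve $E_\tau$ has the $F$-rational points
\begin{align*}
S_j=\bigl(c_j,G(c_j)/e_j\bigr),\qquad j=1,2,3.
\end{align*}

To find admissible values we use the genus one curve
\begin{align*}
C:y^2=-27\Delta(T)=\disc(A+TB).
\end{align*}
Since $\disc B$ is a square, $C$ has two rational points $O$ and $O'$ above $T=\infty$. We take $O$ as the origin and put
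\begin{align*}
\tau_m=T(mO'),\qquad m\in\Z.
\end{align*}
Interchanging $O$ and $O'$ does not change $\tau_m$.

The point $O'$ has infinite order. It suffices to see this for $F=\Q$. There $\Delta\equiv T(T+2)^2\pmod 5$, so $O$ and $O'$ reduce to the same smooth point of an integral curve of arithmetic genus one. Hence $O'$ is a nonzero point of a formal group over $\Z_5$, and this group is torsion-free \cite[IV.6]{Silverman}.

Let $\theta_1,\theta_2,\theta_3$ be the roots of $A+TB$, and let $\Omega_0=\overline F(T,\theta_1,\theta_2,\theta_3)$. By Lemma \ref{nondeg}, this is an $S_3$-extension of $\overline F(T)$ with four branch points, each with inertia of order $2$. It therefore has genus one and is unramified over $C$. Each $\theta_i$ is a function of degree $2$. The zeros of $B(\theta_i)$ are the six poles of $T$, each counted once. Writing $(\theta_i)_\infty$ for the polar divisor, we get
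\begin{align}
\label{divB}
\dv\bigl(B(\theta_i)/B(\theta_j)\bigr)=3(\theta_j)_\infty-3(\theta_i)_\infty.
\end{align}

\begin{lemma}
\label{admissible}
There is $N\geq1$ such that $\tau_m$ is admissible for all but finitely many $m\in N\Z$. If $F=\Q$, then for any finite set $\Sigma$ of primes and any $\epsilon>0$ we may choose $N$, and number the roots, so that also $|c_j-b_j|_p<\epsilon$ for $p\in\Sigma$ and $j=1,2,3$.
\end{lemma}

\begin{proof}
By Hensel's lemma we may take $\theta_j\in F[[1/T]]$ with constant term $b_j$. Then $B(\theta_j)/B(\theta_1)=A(\theta_j)/A(\theta_1)$ has constant term $(G(b_j)/G(b_1))^3$, so it has a cube root in $F[[1/T]]$. Let $\Gamma$ be the curve whose function field is generated inside $F((1/T))$ by the $\theta_j$ and these cube roots. It has a rational point $o$ at which $\theta_j=b_j$. By \eqref{divB} it is an unramified cover of $C$, and we may assume that $o$ lies above $O$.

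Thus $\pi:(\Gamma,o)\to(C,O)$ is an isogeny. If $d=\deg\pi$ divides $m$, then $mO'$ is the image of $(m/d)\hat\pi(O')\in\Gamma(F)$, where $\hat\pi$ is the dual isogeny. Evaluating the generators of the function field at this point shows that $\tau_m$ is admissible, with finitely many exceptions. For the last statement, note that $o$ has a basis of neighborhoods in $\Gamma(\Q_p)$ consisting of subgroups of finite index.
\end{proof}

\begin{theorem}
\label{indep}
Let $F=\Q$. The configuration $\cP(t)$ has rank at least $5$ over $\Qbar(t)$. If $\tau$ is admissible and $R$ is the generic point of $E_\tau$, then $\cP(\tau,R)$ has rank at least $7$ over $\Qbar(E_\tau)$.
\end{theorem}

\begin{proof}
Fix an admissible $\tau$ and put $T=t^3$. The map $T:E_\tau\to\mathbb{P}^1$ is branched only over $0,\infty,\tau$. So the zeros of $\Delta(T)$ on $E_\tau$ are simple, and $D$ is not a square. The splitting field of $r$ over $\Qbar(E_\tau)$ is
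\begin{align*}
\Omega=\Omega_0\bigl(\sqrt[3]{T},\sqrt[3]{T-\tau}\bigr).
\end{align*}
It has degree $9$ over $\Omega_0$, since $S_3$ has no quotient of order $3$. By Lemma \ref{descent}(b), both statements follow if
\begin{align*}
\xi(t),\ \xi(a_1),\ \xi(a_2),\ \xi(b_1),\ \xi(b_2),\ \xi(b_3),\ \xi(c_1),\ \xi(c_2)
\end{align*}
are independent in $\Omega^*/\Omega^{*3}$. We begin with two observations.

First, let $\sigma$ be the automorphism of $\Omega_0$ that interchanges $\theta_1$ and $\theta_2$. If $h\in\Omega_0^*$ satisfies $\sigma h=1/h$ and is a cube in $\Omega$, then it is a cube in $\Omega_0$. Indeed, by Kummer theory $h\in\Qbar(T)^*\Omega_0^{*3}$, so $h^2=h/\sigma h\in\Omega_0^{*3}$.

Second, the function
\begin{align*}
\gamma=B(\theta_1)/B(\theta_2)=\xi(b_1)\xi(b_2)\xi(b_3)
\end{align*}
is not a cube in $\Omega$. Otherwise it would be a cube in $\Omega_0$, and \eqref{divB} would make $(\theta_1)_\infty$ and $(\theta_2)_\infty$ linearly equivalent. A complete linear system of degree $2$ on a genus one curve is a pencil, so we would have $\Qbar(\theta_1)=\Qbar(\theta_2)$. This is impossible in an $S_3$-extension.

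Now suppose that a product $\prod\xi(x)^{n(x)}$ of the eight functions is a cube in $\Omega$. Multiply together its conjugates under an automorphism of $\Omega/\Omega_0$ with $t\mapsto\omega t$. By \eqref{identity} we have $(T-\theta_i^3)B(\theta_i)=-G(\theta_i)^3$, and so
\begin{align*}
\xi(t)\xi(\omega t)\xi(\omega^2t)=\frac{T-\theta_1^3}{T-\theta_2^3}\in\gamma^{-1}\Omega_0^{*3}.
\end{align*}
The other seven factors are invariant and contribute cubes. Hence $3\mid n(t)$.

By the first observation, the product of the remaining seven factors is a cube in $\Omega_0$. The places of $\Omega_0$ above $T=0$ are unramified and correspond to the orderings of the $a_j$. For $i=1,2$, the valuation at the place $(\theta_1,\theta_2)=(a_i,a_3)$ shows that $3\mid n(a_i)$. In the same way, the places above $\tau$ give $3\mid n(c_i)$, and those above $\infty$ give $n(b_1)\equiv n(b_2)\equiv n(b_3)\pmod 3$. Since $\gamma$ is not a cube, $3\mid n(b_j)$ as well.
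\end{proof}

\section{Local conditions over $\Q$}
\label{sprimes}

The first lemma disposes of most places, for both $F=\Q$ and $F=\Q(s)$.

\begin{lemma}
\label{ordinary}
There is a finite set $\Sigma_F$ of places of $F$, independent of $\tau$ and $R$, with the following property. If $\nu\notin\Sigma_F$, $\tau$ is admissible, and $R=(t,Y)\in E_\tau(F)$, then $\cP(\tau,R)$ is good at $\nu$ unless
\begin{align}
\label{exception}
\bar\tau\text{ is a root of }\bar\Delta\qquad\text{and}\qquad\bar t^{\,3}=\bar\tau.
\end{align}
This exception does not occur for $R=S_1$.
\end{lemma}

\begin{proof}
Choose $\Sigma_F$ so that, outside it, $6$ is a unit, $A$, $B$, and $G$ are integral, and the first sentence of Lemma \ref{nondeg} holds for the reductions. If $\bar t^{\,3}$ is not a root of $\bar\Delta$, then $r$ or $r/t^3$ has separable reduction, and (G3) holds.

Suppose that $\bar t^{\,3}$ is a root of $\bar\Delta$, so that $\bar t\neq0,\infty$. The root is simple, and the discriminant is singular at forms with a triple zero. Hence $\bar r$ has no triple zero. Distinct members of the pencil spanned by $\bar A$ and $\bar B$ are coprime. So no $\bar a_j$ or $\bar b_j$ is a zero of $\bar r$, and no $\bar c_j$ is a zero unless $\bar\tau=\bar t^{\,3}$. Also $\bar r(\bar t)=\bar G(\bar t)^3\neq0$. This gives (G3), except in the case \eqref{exception}. In that case $\bar r(\bar c_1)=0$, so $t\neq c_1$.
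\end{proof}

For fixed $\tau$, the first condition in \eqref{exception} holds at only finitely many places, because $\Delta(\tau)\neq0$. The primes in $\Sigma_\Q$ are handled by a single specialization.

\begin{lemma}
\label{numerical}
For $F=\Q$, the configuration $\cP(b_1)$ is good at every prime.
\end{lemma}

\begin{proof}
Here $t=b_1=-17\cdot89$, and the points have $X$-coordinates $a_j$ and $b_j$. Expanding $r=G^3-(X^3-b_1^3)B$ about $b_1$ gives
\begin{align*}
r(b_1+Z)=(g_0+g_1Z)^3+3h_2Z^2+3h_3Z^3,
\end{align*}
where
\begin{align*}
g_0=810810,\quad g_1=-2270,\quad h_2=-980611178526,\quad h_3=2600258601.
\end{align*}
Note that $g_0=G(b_1)$ and $\gcd(h_2,h_3)=3$.

Suppose that $p\nmid b_1G(b_1)G(b_2)G(b_3)$. Then $p\geq5$, the forms $\bar A$ and $\bar B$ are coprime, and $\bar t\neq0,\infty$. So no $\bar a_j$ or $\bar b_j$ is a zero of $\bar r$. If $\bar r$ had a triple zero, its constant and linear terms in $Z$ would force it to be $(\bar g_0+\bar g_1Z)^3$, and $p$ would divide both $h_2$ and $h_3$. Thus (G3) holds.

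By \eqref{Gb}, the remaining primes are $2,3,5,7,11,13,17,23,47,53,89$. We compute
\begin{align*}
\delta=g_0^3\bigl(9g_0(g_0h_3-g_1h_2)^2+4h_2^3\bigr)=(2\cdot3^4\cdot7)^6(5\cdot11\cdot13)^3\delta_0,
\end{align*}
where
\begin{align*}
\delta_0=6435\cdot103766930315^2-4\cdot864736489^3.
\end{align*}
The residues of $\delta_0$ are as follows.
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|c|}
\hline
modulus & $2$ & $9$ & $5$ & $7$ & $11$ & $13$ & $17$ & $23$ & $47$ & $53$ & $89$\\
\hline
$\delta_0$ & $1$ & $5$ & $4$ & $5$ & $7$ & $7$ & $11$ & $2$ & $21$ & $46$ & $80$\\
\hline
\end{tabular}
\end{center}
Hence $\delta/3^{24}\equiv-4\pmod 9$, so (G2) holds at $3$. At the other ten primes (G1) holds.
\end{proof}

\begin{theorem}
\label{overQ}
Let $F=\Q$. There is $N\geq1$ such that, for all but finitely many $m\in N\Z$, the value $\tau=\tau_m$ is admissible and the $c_j$ can be numbered so that the following holds. For every point $L\in\Jac(E_\tau)(\Q)$ of infinite order, there are infinitely many $n\in\Z$ such that $\cP(\tau,S_1+nL)$ is good at every prime, has $\delta>0$, and has rank at least $7$.
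\end{theorem}

\begin{proof}
Apply Lemma \ref{admissible} with $\Sigma=\Sigma_\Q$ and small $\epsilon$. At the primes of $\Sigma_\Q$, the configuration $\cP(\tau,S_1)$ is then close to $\cP(b_1)$ with some points repeated. So it is good at these primes by Lemma \ref{numerical}. It is good at all other primes by Lemma \ref{ordinary}.

Fix $\tau$ and $L$. By Lemma \ref{ordinary}, every $\cP(\tau,R)$ is good outside a fixed finite set of primes. For a suitable $N'\geq1$ and all $n\in N'\Z$, the point $R=S_1+nL$ is so close to $S_1$ at those primes that $\cP(\tau,R)$ is good everywhere. The coordinate $t$ is a homeomorphism from $E_\tau(\R)$ to the circle $\mathbb{P}^1(\R)$, so these points $R$ are dense in $E_\tau(\R)$. By Lemma \ref{nondeg}, infinitely many of them have $\delta>0$. For these, $D$ is negative and hence not a square.

By Theorem \ref{indep}, the generic configuration has seven points of $\Lambda$ whose images under $\psi$ are independent over $\Qbar(E_\tau)$. Let $P$ be a nontrivial combination of them with coefficients in $\{0,1,2\}$. By Lemma \ref{descent}(a), the equation $f_P=0$ defines a geometrically irreducible triple cover of $E_\tau$. The cover is ramified at the simple zeros of $\delta$, so its genus is at least $2$. By Faltings' theorem, $f_P$ acquires a rational root at only finitely many $R\in E_\tau(\Q)$. Outside the finitely many $R$ excluded in this way, the rank is at least $7$.
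\end{proof}

\section{Local conditions over $\Q(s)$}
\label{splaces}

In this section $F=\Q(s)$. For admissible $\tau$, let $L_j\in\Jac(E_\tau)(F)$ be the class of $3S_j$ minus a line section. For $\mathbf n\in\Z^3$ put
\begin{align*}
R_{\mathbf n}=S_1+n_1L_1+n_2L_2+n_3L_3.
\end{align*}
We call a subset of $\Z^3$ \emph{sparse} if it lies in finitely many cosets of a subgroup of infinite index.

Let $\nu$ be a place of $F$, extended to an algebraic closure of $F_\nu$. By \eqref{Etau}, the coordinates
\begin{align*}
z=t/\sqrt[3]{\tau},\qquad y=Y/\sqrt[3]{A(c_1)}
\end{align*}
identify $E_\tau$ over that closure with the Fermat cubic $\Phi:z^3+y^3=1$, which has good reduction. With any flex as origin, $L_j$ corresponds to $3S_j$. We will use the following property of formal groups. If $q$ is a formal group parameter and $\ord_\nu\varpi>0$, then the points with $\ord_\nu q\geq\ord_\nu\varpi$ form a subgroup, on which the reduction of $q/\varpi$ is additive.

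\begin{lemma}
\label{key}
Let $\nu$ be a place of $\Q(s)$. There is $N\geq1$ such that, for all but finitely many $m\in N\Z$, the value $\tau=\tau_m$ is admissible and $\cP(\tau,R_{\mathbf n})$ satisfies {\rm(G1)} at $\nu$ for all $\mathbf n$ outside a sparse set for which it is defined. This holds for every numbering of the $c_j$. If $\nu$ is the place $s=2$, we may also require that some $L_j$ specialize to a point of infinite order.
\end{lemma}

\begin{proof}
We take $N$ divisible by the integer in Lemma \ref{admissible}.

\textbf{Case 1}: $\nu$ is not a zero of $s^6-1$.

If $\nu=\infty$, we first rescale by dividing $U_j,V_j,u,X,t$ by $s^9$ and $v,Y$ by $s^{18}$. The construction is weighted homogeneous, and $\delta$ changes by a cube. Now $U_j,V_j,u,v$ are integral at $\nu$ in all cases. The $\bar U_j$ are not all zero: at finite places because $\alpha$ and $\beta$ are coprime, and at $\infty$ because they are $-1,-1,2$. Hence $(\bar v,\bar\mu)\neq(0,0)$.

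Put $\Delta_\nu=\Delta$ if $\nu$ is finite, and $\Delta_\nu=s^6\Delta$ if $\nu=\infty$. We claim that $\bar\Delta_\nu$ has degree at least $3$ and has no quadruple root. At $\infty$ and at $s=0$, the formulas of Section \ref{spencil} give, respectively,
\begin{align}
\label{twoplaces}
\bar\Delta_\nu=-108(T+1)^3(T+9)\qquad\text{and}\qquad\bar\Delta_\nu=-108(T^2+27)^2.
\end{align}
At the other places $\bar u\neq0$. If $\bar v=0$, then
\begin{align*}
\bar\Delta=\bar\mu^2T^2\bigl((T+\bar\mu')^2+4\bar\mu T\bigr)
\end{align*}
with $\bar\mu\neq0$, and the claim holds. If $\bar v\neq0$, the formulas for $\Delta_4$ and $\Delta_3$ show that they do not both reduce to $0$. Moreover, the pencil in \eqref{Deltaform} then reduces to a pencil without base points, so the roots of $\bar\Delta$ have multiplicity at most $2$. This proves the claim.

It follows that the special fiber of the model $y^2=-27\Delta_\nu(T)$ of $C$ is either geometrically integral or a union of two rational curves crossing transversally at two points. Both $O$ and $O'$ reduce to smooth points. In the first case the model is a Weierstrass model, and in the second it is semistable. In both cases, the points reducing to smooth points on the component of $O$ form a group. This group contains a positive multiple of $O'$, and reduction is a homomorphism on it. The function $T$ is nonconstant on that component. After enlarging $N$, we therefore have one of the following two situations.

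\emph{Case 1a: $\bar\tau_m=\infty$ for all $m\in N\Z$.} The $\bar c_j$ are then the $\bar b_j$ in some order, so they are finite and not all zero. Each $S_j$ reduces to one of the flexes $(z,y)=(0,\omega^i)$ of $\Phi$. Take as origin the flex to which $S_1$ reduces. Translation by either of the other two multiplies $z$ by a cube root of unity. Using the parameter $z$ and $\varpi=\tau^{-1/3}$, we obtain
\begin{align*}
\bar t(R_{\mathbf n})=\bar c_1+3\sum_jn_j\omega_j\bar c_j
\end{align*}
for certain cube roots of unity $\omega_j$. The residue characteristic is $0$. So for $\mathbf n$ outside a sparse set, $\bar t^{\,3}$ is not a root of $\bar\Delta_\nu$, and (G1) holds.

\emph{Case 1b: $\bar\tau_m$ takes each value for only finitely many $m\in N\Z$.} The place $s=2$ is of this kind, since $O'$ specializes there to a point of infinite order. We may assume that $\bar\tau$ avoids any prescribed finite set, and in particular that $\bar\tau\neq0,\infty$.

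We have $\bar A\neq0$, since $(\bar v,\bar\mu)\neq(0,0)$. The function $\bar A/\bar B$ is nonconstant, for $\bar A=c\bar B$ would give $\bar G^3=(X^3+c)\bar B$, which has too many distinct roots. The function $X^3\bar B/\bar A$ is nonconstant by degrees. Hence, for general $\bar\tau$, some $\bar c_j$ is a finite point with $\bar B(\bar c_j)\neq0$ and $-(\bar A/\bar B)(\bar c_j)=\bar\tau$. We may then assume that
\begin{align*}
\bar z(S_j)^3=-(X^3\bar B/\bar A)(\bar c_j)
\end{align*}
also avoids any prescribed finite set. This value lies in the residue field of $\nu$, which is a fixed number field, and $\Phi$ has only finitely many torsion points of bounded degree. So $\bar L_j$ has infinite order for all but finitely many $m$. Since $\bar t^{\,3}=\bar\tau\bar z^3$, for $\mathbf n$ outside a sparse set the value $\bar t(R_{\mathbf n})^3$ is neither $\infty$ nor a root of $\bar\Delta_\nu$. Again (G1) holds.

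\textbf{Case 2}: $\nu$ is a zero of $s^6-1$.

Here $\bar w=\pm1$, $\bar u=0$, $\bar\alpha=8\bar w$, $\bar v=-\bar\alpha^2$, and $\bar\mu=-\bar\mu'=2\bar\alpha^3$. The function $\lambda=-192w\beta$ is a uniformizer. Substitute
\begin{align*}
Z=-\mu/2+\lambda Z',\qquad T=-\mu/2+\lambda(T'+3)
\end{align*}
in \eqref{Deltaform}. After division by $\lambda^3$, the cubic is integral and reduces to
\begin{align*}
(Z'-T'-3)(Z'^2+3)+8.
\end{align*}
Therefore $\Delta(T)=\lambda^6\Delta^*(T')$, where $\Delta^*$ is integral and
\begin{align*}
\bar\Delta^*(T')=-4T'^2(3T'^2+28T'+108).
\end{align*}
The model $y^2=-27\Delta^*(T')$ of $C$ has an integral nodal special fiber, whose normalization is the conic $W^2=(3T'+14)^2+128$. In terms of the parameter $W+3T'+14$, the points above the node are $32$ and $-4$, and the reductions of $O$ and $O'$ are $0$ and $\infty$ in some order. So $O'$ reduces to $(-8)^{\pm1}$ in the multiplicative group, which has infinite order. Let $\tau'$ be the value of $T'$ at $T=\tau$. For all but finitely many $m$, it follows that $\tau'$ is integral and $\bar\Delta^*(\bar\tau')\neq0$.

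In particular $\bar\tau=-\bar\alpha^3$, and then
\begin{align*}
\bar A+\bar\tau\bar B=\bar\alpha^3(X+\bar\alpha)^3.
\end{align*}
So $\bar c_j=-\bar\alpha$ for all $j$. For a suitable choice of $\sqrt[3]\tau$, every $S_j$ therefore reduces to the flex $(z,y)=(1,0)$, which we take as origin. Since $y(S_j)^3\in F$, we have $\ord_\nu y(S_j)\geq1/3$. Let $\ell$ be the reduction of $y/\sqrt[3]\lambda$. At $T=t^3$ we have $y^3=\lambda(\tau'-T')/\tau$, and so
\begin{align*}
\ell(R_{\mathbf n})=\ell(S_1)+3\sum_jn_j\ell(S_j),\qquad \overline{T'}(R_{\mathbf n})=\bar\tau'-\bar\tau\,\ell(R_{\mathbf n})^3.
\end{align*}
If all the $\ell(S_j)$ vanish, then $\overline{T'}(R_{\mathbf n})=\bar\tau'$ is never a root of $\bar\Delta^*$. Otherwise it is a root only for a sparse set of $\mathbf n$. For the remaining $\mathbf n$ we have $\ord_\nu\delta=6$.
\end{proof}

\begin{theorem}
\label{configs}
\leavevmode
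\begin{enumerate}
\item[(a)] For $s=2$, the configuration $\cP(t)$ over $\Q(t)$ satisfies the hypotheses of Theorem \ref{crit} with $\rho=5$ and $g=5$.
\item[(b)] Some configuration $\cP(\tau,R)$ over $\Q(s)$ satisfies the hypotheses of Theorem \ref{crit} with $\rho=7$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{nondeg}, $\delta=\Delta(t^3)$ is separable of degree $12$ and takes both signs. The rank is at least $5$ by Theorem \ref{indep}. At the zeros of $\delta$, condition (G3) holds by the argument in the proof of Lemma \ref{ordinary}. At all other places (G1) holds. Lemma \ref{numerical} supplies the required specialization.

(b) Enlarge $\Sigma=\Sigma_{\Q(s)}$ to contain the place $s=2$. The curve $C$ has good reduction there, so $\tau_m$ specializes to the number denoted $\tau_m$ over $\Q$. Choose $m$ for which Theorem \ref{overQ} holds and Lemma \ref{key} holds at every $\nu\in\Sigma$. Let $\tau=\tau_m$, and number the $c_j$ so that they specialize to the numbering in Theorem \ref{overQ}.

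Each $\nu\in\Sigma$ gives a sparse set, and hence a subgroup of $\Z^3$ of infinite index. The vectors $\mathbf n$ for which $\sum n_jL_j$ becomes torsion at $s=2$ form another such subgroup. Choose $\mathbf n\in\Z^3$ outside the $\Q$-spans of these finitely many subgroups, and let $L=\sum n_jL_j$. Each coset of one of the subgroups contains at most one multiple of $\mathbf n$. So for all but finitely many $n\in\Z$, the configuration $\cP(\tau,S_1+nL)$ is good at every place of $\Sigma$.

By Lemma \ref{ordinary}, only the finitely many places $\nu\notin\Sigma$ with $\bar\Delta(\bar\tau)=0$ remain. At such a place $\tau$ is a unit, and $\cP(\tau,R)$ is good unless $R$ reduces to one of the three points of $\Phi$ with $y=0$. The point $S_1$ does not reduce to one of these. Replacing $L$ by a positive multiple, we may assume that at each of these places $\bar L$ is either zero or of infinite order. Then $\cP(\tau,S_1+nL)$ is good at every place of $\Q(s)$ for all but finitely many $n$.

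By Theorem \ref{overQ}, we may choose such an $n$ so that the specialization at $s=2$ is good at every prime, has $\delta>0$, and has rank at least $7$. A root of $f_P$ in $\Q(s)$ specializes to a rational root, so by Lemma \ref{descent}(a) the rank over $\Q(s)$ is also at least $7$. Finally, \eqref{twoplaces} shows that $\Delta$ is negative definite for real $s$ near $0$. Hence $\delta$ takes negative values as well.
\end{proof}

\section{$3$-torsion in hyperelliptic Jacobians}
\label{shyp}

For a curve of genus $g$ over $\Q$, the Weil pairing bounds the rank of the rational $3$-torsion of the Jacobian by $g$. The example of rank $5$ in \cite{LYW} has genus $14$. Our configurations attain rank $5$ in the least possible genus, and also give rank $7$.

\begin{theorem}
\label{Jrank}
There are hyperelliptic curves $H_5$ and $H_7$ over $\Q$, with $H_5$ of genus $5$, such that
\begin{align*}
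\rk_3\Jac(H_5)[3](\Q)=5,\qquad \rk_3\Jac(H_7)[3](\Q)\geq7.
\end{align*}
One may take $H_5:y^2=-3\Delta(t^3)$ with $s=2$.
\end{theorem}

\begin{proof}
Take either configuration in Theorem \ref{configs}, and let $H$ be the curve with function field $K$. By Lemma \ref{local} and the proof of Lemma \ref{descent}(a), an element of $\psi(\Lambda)$ becomes a cube, at each place of $K$, in a local extension of ramification index at most $2$. Its divisor is therefore divisible by $3$, and dividing by $3$ gives a homomorphism $\psi(\Lambda)\to\Jac(H)[3](\Q)$. An element of the kernel is represented by a constant $c\in\Q^*$. Since $y+\sqrt D$ has norm $x^3$, the number $c^2$ is a cube, and so is $c$. Thus the homomorphism is injective.
\end{proof}

\section{Proofs of Theorems \ref{mtheorem} and \ref{mtheorem5}}

\begin{proof}[Proof of Theorem \ref{mtheorem}]
Apply Theorem \ref{crit} to the configuration of Theorem \ref{configs}(b). If $g$ is the genus of $H_7$, we obtain $\gg X^{1/(g+1)}/(\log X)^2$ quadratic fields $k$ of each signature with $|\Disc(k)|<X$ and $\rk_3\Cl(k)\geq7$. Any $\eta$ with $0<\eta<1/(g+1)$ will do.
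\end{proof}

\begin{proof}[Proof of Theorem \ref{mtheorem5}]
Apply Theorem \ref{crit} to the configuration of Theorem \ref{configs}(a), for which $\rho=5$ and $g+1=6$.
\end{proof}

\end{document}
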